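\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[The Borisov--Roulleau correspondence]{A short proof of the scheme-theoretic\\ Borisov--Roulleau correspondence}
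\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cT_n$ be the rank-$3$ matroid on $\Z/n\Z$ in which a triple is dependent when its sum is zero. Extending work of Borisov and Roulleau over $\C$, Baker proved that for $n\ge10$ its realization scheme over $\Z[1/n]$ is the open part $X_1(n)^\circ$ of the modular curve that classifies irreducible curves.

We give a short proof that works directly over any ring. A Weierstrass cubic can be read off from the first few points of a realization, and an induction with two lines identifies the whole realization with the multiples of one point on this cubic. The argument is uniform for $n\ge7$, and it also gives a modular description of the realization scheme over $\Z$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorems}

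Let $n\ge4$. The \emph{elliptic matroid} $\cT_n$ has ground set $\Z/n\Z$, and its bases are the triples of distinct elements with nonzero sum. If $P$ is a smooth point of order $n$ on a Weierstrass cubic, then three distinct multiples $aP,bP,cP$ lie on a line exactly when $n$ divides $a+b+c$. The multiples of $P$ therefore realize $\cT_n$.

Write $X_1(n)^\circ$ for the open subscheme of the modular curve $X_1(n)$ over $\Z[1/n]$ that classifies smooth elliptic curves and N\'eron $1$-gons. Write $\cR_n$ for the realization scheme of $\cT_n$ over $\Z[1/n]$, and $R_{\cT_n}(k)$ for the set of realizations over a field $k$ up to rescaling. Taking multiples of the marked point defines a morphism
\[
\beta:X_1(n)^\circ\longrightarrow\cR_n .
\]
For $n\ge10$, Borisov and Roulleau \cite{BR} showed that $\beta$ is an isomorphism over $\C$, using modular forms and computer algebra. Baker \cite[Theorems~1.1 and~1.2]{Baker} then proved the following two theorems, also for $n\ge10$.

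\begin{theorem}[Field-valued correspondence]\label{thm:field}
If $n\ge7$ and $k$ is a field in which $n$ is invertible, then $\beta$ induces a bijection $X_1(n)^\circ(k)\to R_{\cT_n}(k)$.
\end{theorem}

\begin{theorem}[Scheme-theoretic correspondence]\label{thm:main}
If $n\ge7$, then $\beta:X_1(n)^\circ\to\cR_n$ is an isomorphism of $\Z[1/n]$-schemes.
\end{theorem}

The levels $7\le n\le9$ lie outside Baker's method, and are treated over fields by separate computations in \cite[\S3]{BR} and \cite[\S10.3]{Baker}. As explained there, the correspondence fails for $4\le n\le6$.

We deduce both theorems from a single statement, whose terms are defined in Sections~\ref{sec:matroid} and~\ref{sec:cubics}.

\begin{theorem}[Reconstruction over a ring]\label{thm:ring}
Let $n\ge7$, let $A$ be a commutative ring, and let $(P_i)_{i\in\Z/n\Z}$ be the points of a realization of $\cT_n$ over $A$. There is a unique Weierstrass cubic $E\subset\PP^2_A$ with origin $P_0$ such that $P_1\in E^\sm(A)$ and
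\[
P_i=iP_1\qquad\text{for every integer }i.
\]
\end{theorem}

\subsection{Overview of the proofs}

We send the line through $P_{-1},P_0,P_1$ to infinity. In suitable affine coordinates,
\[
P_2=(1,0),\qquad P_3=(0,u),\qquad P_4=(u,v),
\]
and $P_{-2},P_{-3},P_{-4}$ are the reflections of these points in the diagonal. The required cubic is
\[
xy(x+y-w)=(x+y-1)(x+y-u),\qquad w=u+\frac{(u-1)(v-1)}{u}.
\]
One linear substitution puts it in Weierstrass form, so its smooth locus is a group. Restricting the equation to four lines shows that $P_i=iP_1$ for $|i|\le4$. For $5\le m\le n$, the points $P_m$ and $mP_1$ then agree by induction, because both are the intersection of $\overline{P_{-1}P_{1-m}}$ with $\overline{P_{-2}P_{2-m}}$.

In \cite{Baker}, the group law comes last. A cubic through ten of the points is first shown to contain the others by Chasles' theorem, and then shown to be irreducible and smooth at those points. There are separate arguments for odd $n$, even $n$, $n=10$ and $n=11$. The construction is then repeated over Artinian rings and combined with a criterion for \'etaleness. Having the group law from the start makes all of these steps unnecessary.

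The closest antecedent of our argument is \cite[\S3]{BR}. Working over $\C$, Borisov and Roulleau express the first ten points in two parameters, find the cubic through them with computer assistance, and remark that each later point is an intersection of two lines through earlier ones. We use these ideas. What we add is a symmetric frame in which the cubic and its Weierstrass form can be checked by hand, a tangency condition in place of the tenth point, and the observation that the two-line recursion proves $P_i=iP_1$ over any ring, which settles the scheme structure.

Our two-parameter cubic plays the role that Tate's normal form has in the usual equations for $Y_1(n)$; see \cite{Jin} for these equations over $\Z[1/n]$. It is a symmetric biquadratic curve, a shape familiar from \cite{QRT}. From \cite{Baker} we borrow the terms ``seed'' and ``propagation'', the observation that no four points are collinear, the grading argument of Lemma~\ref{lem:points}, and the exclusion of cuspidal fibers. No result of \cite{Baker} or \cite{BR} is assumed in the proofs.

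\subsection{Structure of the paper}

Sections~\ref{sec:matroid} and~\ref{sec:cubics} describe the target and the source of $\beta$, and state the standard facts about genus-one curves that we use. Sections~\ref{sec:seed} and~\ref{sec:propagation} prove Theorem~\ref{thm:ring}, and Section~\ref{sec:completion} deduces Theorems~\ref{thm:field} and~\ref{thm:main}. Section~\ref{sec:complement} records what the proof gives when $n$ is not inverted.

\subsection{Statement on AI usage}

This paper was written by an AI system. No computer algebra was used.

\section{The elliptic matroid and its realization scheme}\label{sec:matroid}

From now on $n\ge7$, and $A$ is a commutative ring. Labels are read modulo $n$.

\subsection{Realizations and rescaling classes}

\begin{definition}
A \emph{realization} of $\cT_n$ over $A$ is a family $(q_i)_{i\in\Z/n\Z}$ in $A^3$ such that the bracket
\[
[a,b,c]:=\det(q_a,q_b,q_c)
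\]
is a unit when $\{a,b,c\}$ is a basis, and is zero otherwise. Its \emph{rescaling class} consists of the families $(\lambda_i\,gq_i)$ with $g\in\GL_3(A)$ and $\lambda_i\in A^\times$. We denote the set of these classes by $R_{\cT_n}(A)$.
\end{definition}

By a \emph{point} of $\PP^2_A$ we mean a section over $\Spec A$. A \emph{line} is the zero scheme of a linear form whose coefficients generate the unit ideal. Two points are \emph{disjoint} if they differ in every fiber. Two disjoint points lie on a unique line. Dually, two lines that differ in every fiber have a unique common point. Locally on $\Spec A$, both are given by the cross product.

Any two labels $a\ne b$ extend to a basis, by adjoining some $c\notin\{a,b,-a-b\}$. Hence the vectors $q_i$ of a realization define pairwise disjoint points $P_i$ of $\PP^2_A$.

\begin{lemma}\label{lem:incidence}
For labels $a\ne b$, the line $\overline{P_aP_b}$ contains $P_{-a-b}$. For distinct labels $a,b,c,d$, the lines $\overline{P_aP_b}$ and $\overline{P_cP_d}$ have a unique common point.
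\end{lemma}

\begin{proof}
The first claim says that $[a,b,-a-b]=0$, which holds whether or not the three labels are distinct. For the second, at least one of $a+b+c$ and $a+b+d$ is nonzero. The corresponding bracket is a unit, so the two lines differ in every fiber.
\end{proof}

\subsection{The realization scheme}

We use the definition of \cite[\S11]{Baker}. Start from the Pl\"ucker coordinate ring of the Grassmannian $\operatorname{Gr}(3,n)$ over $\Z$, set the coordinates of the non-bases equal to zero, and invert the coordinates $p_B$ of the bases. The resulting ring $S$ is graded by $\Z\oplus\Z^n$, with $\deg p_B=(1,\sum_{i\in B}e_i)$. Put
\[
\cR_{\cT_n}:=\Spec S_0,\qquad \cR_n:=\Spec S_0[1/n].
\]

\begin{lemma}\label{lem:points}
For every ring $A$, taking brackets gives a bijection $R_{\cT_n}(A)\to\cR_{\cT_n}(A)$.
\end{lemma}

\begin{proof}
Let $D$ be the group generated by the degrees of the $p_B$. Given labels $i\ne j$, choose $a\notin\{i,j\}$ and then $b\notin\{i,j,a,-a-i,-a-j\}$. Both $\{i,a,b\}$ and $\{j,a,b\}$ are bases, so $(0,e_i-e_j)\in D$. It follows that $D=\{(d,x):\sum x_i=3d\}$, which is a direct summand of $\Z\oplus\Z^n$.

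Choose Laurent monomials $t_1,\dots,t_n$ in the $p_B$ whose degrees form a basis of $D$. Every homogeneous element of $S$ is an element of $S_0$ times a Laurent monomial in the $t_j$, so $S$ is the Laurent polynomial ring $S_0[t_1^{\pm1},\dots,t_n^{\pm1}]$. Thus every homomorphism $S_0\to A$ extends to $S$, and two homomorphisms $f,f':S\to A$ agree on $S_0$ exactly when they differ by a character $D\to A^\times$. Such characters extend to $\Z\oplus\Z^n$, so this condition says that
\[
f'(p_B)=\mu\Bigl(\prod_{i\in B}\lambda_i\Bigr)f(p_B)\qquad\text{for some }\mu,\lambda_i\in A^\times\text{ and all bases }B.
\]
Since $p_{\{0,1,2\}}$ is a unit, the standard affine chart of the Grassmannian shows that each $f:S\to A$ is given by the brackets of a realization, unique up to $\SL_3(A)$. Rescaling by $g$ and $(\lambda_i)$ changes the brackets by the displayed rule with $\mu=\det g$. The lemma follows.
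\end{proof}

\section{Weierstrass cubics and the map \texorpdfstring{$\beta$}{beta}}\label{sec:cubics}

\subsection{The group law}

\begin{definition}
A \emph{Weierstrass cubic with origin $O$} is a closed subscheme $E\subset\PP^2_A$ with a point $O$ such that, in some system of linear coordinates, $O=(0:1:0)$ and $E$ has an equation
\[
Y^2Z+a_1XYZ+a_3YZ^2=a_0X^3+a_2X^2Z+a_4XZ^2+a_6Z^3,\qquad a_0\in A^\times.
\]
There is no condition on the discriminant.
\end{definition}

Replacing $Z$ by $a_0Z$ and dividing by $a_0$ gives the customary form with $a_0=1$. We write $(Q)$ for the divisor of a smooth point $Q$. The line $Z=0$ cuts out $3(O)$, so $\cO_E(1)\cong\cO_E(3(O))$.

By a \emph{pointed genus-one curve} $(E,O)$ over $A$ we mean a proper, flat, finitely presented $A$-scheme $E$ whose geometric fibers are integral curves of arithmetic genus one, with a section $O$ of its smooth locus $E^\sm$. We use three standard facts.
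\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Every Weierstrass cubic is a pointed genus-one curve. Conversely, Zariski locally on $\Spec A$, the system $|3(O)|$ embeds a pointed genus-one curve as a Weierstrass cubic \cite[\S1]{Deligne}.
\item For a pointed genus-one curve, $Q\mapsto\cO_E((Q)-(O))$ identifies $E^\sm$ with $\Pic^0_{E/A}$, making it a commutative group scheme. If no geometric fiber is cuspidal, then $E$ has a unique structure of generalized elliptic curve with identity $O$, and this structure induces the same group law \cite[II, Proposition~2.7]{DR}.
\item Over an algebraically closed field, a Weierstrass cubic is smooth, nodal or cuspidal. In the last case $E^\sm\cong\G_a$ \cite[Propositions~III.1.4 and~III.2.5]{Silverman}.
\end{enumerate}

The chord law takes the following form over a ring.

\begin{lemma}[Chord law]\label{lem:chord}
Let $E$ be a Weierstrass cubic, and let $\ell$ be the line through two disjoint points $Q_1,Q_2\in E^\sm(A)$. Then $Q_3:=-Q_1-Q_2$ lies on $\ell$, and
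\[
E\cap\ell=(Q_1)+(Q_2)+(Q_3)
\]
as divisors on $\ell$.
\end{lemma}

\begin{proof}
We may work locally on $\Spec A$. By (F2), the divisor $(Q_1)+(Q_2)+(Q_3)$ on $E$ is then cut out by a section of $\cO_E(1)$. This section is a linear form, since $H^1(\PP^2_A,\cO(-2))=0$. The form is nonzero in every fiber and vanishes at $Q_1$ and $Q_2$, so it defines $\ell$. Hence $Q_3$ lies on $\ell$, and the product of the ideal sheaves of the three points in $\PP^2_A$ vanishes on $E\cap\ell$. Thus $E\cap\ell$ is a closed subscheme of the divisor $(Q_1)+(Q_2)+(Q_3)$ on $\ell$. Both are finite locally free of degree $3$ over $A$, so they are equal.
\end{proof}

\subsection{The modular morphism}\label{subsec:beta}

\begin{definition}
A \emph{level-$n$ triple} $(E,O,P)$ over $A$ is a pointed genus-one curve with a point $P\in E^\sm(A)$ such that $nP=O$ and $P$ has exact order $n$ in every geometric fiber.
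\end{definition}

Suppose that $n$ is invertible in $A$. Then $\G_a$ has no point of order $n$ over any geometric point of $\Spec A$, so by (F3) a level-$n$ triple has no cuspidal fiber. By (F2), it is the same thing as a generalized elliptic curve with irreducible geometric fibers and a $\Gamma_1(n)$-structure. For $n\ge5$, the scheme $X_1(n)$ over $\Z[1/n]$ is the fine moduli space of generalized elliptic curves with $\Gamma_1(n)$-structure \cite{DR,Conrad}. Therefore
\begin{equation}\label{eq:moduli}
X_1(n)^\circ(A)=\{\text{level-$n$ triples over }A\}/\cong.
\end{equation}

Now let $(E,O,P)$ be a level-$n$ triple over any ring $A$. Locally on $\Spec A$, embed $E$ as a Weierstrass cubic and choose coordinate vectors for the pairwise disjoint points $iP$. By Lemma~\ref{lem:chord}, the brackets of the non-bases vanish. By the same lemma, those of the bases are nonzero in every residue field, and so are units. We thus obtain a realization of $\cT_n$. Another basis of $H^0(E,\cO_E(3(O)))$, or another choice of coordinate vectors, gives the same rescaling class. The local classes therefore glue to a point
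\[
\beta(E,O,P)\in\cR_{\cT_n}(A).
\]
This construction commutes with base change. Over $\Z[1/n]$ it is the morphism $\beta$ of \cite[\S13.2]{Baker}.

\section{The seed cubic}\label{sec:seed}

In this section and the next, we fix a realization $(q_i)$ of $\cT_n$ over $A$, with points $P_i$. We use coordinates $(x:y:z)$, and abbreviate $(x:y:1)$ to $(x,y)$.

\begin{lemma}[Symmetric coordinates]\label{lem:normal}
After a linear change of coordinates, there are $u,v\in A$ such that $P_0=(1:-1:0)$ and
\[
\begin{aligned}
P_1&=(1:0:0),\quad& P_2&=(1,0),\quad& P_3&=(0,u),\quad& P_4&=(u,v),\\
P_{-1}&=(0:1:0),& P_{-2}&=(0,1),& P_{-3}&=(u,0),& P_{-4}&=(v,u).
\end{aligned}
\]
Moreover, $u$, $u-1$, $v-1$ and $u+v-1$ are units.
\end{lemma}

\begin{proof}
If four vectors have unit brackets, then the first three form a basis of $A^3$ in which the fourth has unit coordinates. Any two such quadruples are therefore related by a rescaling. Every triple in $\{\pm1,\pm2\}$ is a basis of $\cT_n$, so we may assume that
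\[
q_1=(1,0,0),\quad q_{-1}=(0,1,0),\quad q_2=(1,0,1),\quad q_{-2}=(0,1,1).
\]
The point $P_0$ lies on the lines $z=0$ and $x+y=z$, so we may take $q_0=(1,-1,0)$. For $i\ne0,\pm1$, the last coordinate of $q_i$ is the unit $[1,-1,i]$, so we may take $q_i=(x_i,y_i,1)$. For two such labels,
\[
[1,i,j]=y_i-y_j,\qquad [-1,i,j]=x_j-x_i,\qquad [0,i,j]=(x_i+y_i)-(x_j+y_j).
\]
The zero-sum triples $(1,2,-3)$, $(-1,-2,3)$ and $(0,3,-3)$ give, in turn,
\[
y_{-3}=0,\qquad x_3=0,\qquad y_3=x_{-3}=:u.
\]
The triples $(1,3,-4)$, $(-1,-3,4)$ and $(0,4,-4)$ give
\[
y_{-4}=u,\qquad x_4=u,\qquad y_4=x_{-4}=:v.
\]
Finally,
\[
u=[1,3,2],\qquad u-1=[1,3,-2],\qquad v-1=[1,4,-2],\qquad u+v-1=[0,4,2].
\]
In each of these four triples, the sum and the pairwise differences are nonzero integers of absolute value at most $6$. Since $n\ge7$, all four are bases.
\end{proof}

Define $w\in A$ by the first of the following equations; the second is a consequence:
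\begin{equation}\label{eq:w}
w-u=\frac{(u-1)(v-1)}{u},\qquad w-1=\frac{(u-1)(u+v-1)}{u}.
\end{equation}
Both quantities are units. The \emph{seed cubic} $E\subset\PP^2_A$ is the zero scheme of
\[
F:=xy\,(x+y-wz)-z\,(x+y-z)(x+y-uz).
\]
The second term is the product of the lines $\overline{P_iP_{-i}}$ for $i=1,2,3$, and $xy$ is the product of $\overline{P_{-1}P_{-2}}$ and $\overline{P_1P_2}$. The remaining factor is a line through $P_0$, chosen so that $E$ contains $P_4$ and its tangent at $P_1$ passes through $P_{-2}$.

\begin{proposition}\label{prop:seed}
The seed cubic has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is a Weierstrass cubic with origin $P_0$.
\item We have $P_1\in E^\sm(A)$, and $P_i=iP_1$ for $|i|\le4$.
\item It is the only cubic in $\PP^2_A$ satisfying \textup{(i)} and \textup{(ii)}.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), use the coordinates $X=z$, $Y=y$, $Z=x+y-wz$. Then $P_0=(0:1:0)$, and $F=0$ becomes
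\[
Y^2Z-wXYZ-YZ^2=-X\bigl((w-1)X+Z\bigr)\bigl((w-u)X+Z\bigr).
\]
The coefficient of $X^3$ is a unit by \eqref{eq:w}.

For (ii), restrict $F$ to four lines through $P_1$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{line }\ell & F|_\ell & E\cap\ell\\ \hline
z=0 & xy(x+y) & (P_1)+(P_0)+(P_{-1})\\
y=z & (u-w)\,xz^2 & (P_1)+(P_1)+(P_{-2})\\
y=0 & -z(x-z)(x-uz) & (P_1)+(P_2)+(P_{-3})\\
y=uz & (u-1)\,xz(x-vz) & (P_1)+(P_3)+(P_{-4})
\end{array}
\]
The last row uses $u(w-u)=(u-1)(v-1)$. Exchanging $x$ and $y$ preserves $F$ and exchanges $P_i$ with $P_{-i}$ for $|i|\le4$, so each row has a mirror image in which the labels are negated.

In the first and third rows and their mirror images, the three points are pairwise disjoint. They are thus simple intersections in every fiber, so $P_i\in E^\sm(A)$ for $|i|\le3$. Every row now contains two disjoint smooth points. By Lemma~\ref{lem:chord}, its remaining point is smooth and the three points sum to zero. Hence $P_{-1}=-P_1$, and
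\[
P_{-j-1}=-P_1-P_j,\qquad P_{j+1}=-P_{-1}-P_{-j}\qquad(j=1,2,3).
\]
This proves (ii).

For (iii), let $G=0$ be another such cubic. We use the affine coordinates $z=1$. The four lines
\[
y=1,\qquad y=u,\qquad x=1,\qquad x=u
\]
are $\overline{P_1P_{-2}}$, $\overline{P_1P_3}$ and their mirror images. By Lemma~\ref{lem:chord}, the two cubics cut out the same divisor on each of them, so on each line $G$ is a unit of $A$ times $F$. The crossings $(1,1)$, $(u,1)$ and $(1,u)$ connect the four lines. At these points $F$ takes the values $u-w$, $u(u-w)$ and $u(u-w)$, which are units. The four multipliers therefore have a common value $c$, and $G-cF$ vanishes on all four lines.

Since $u-1$ is a unit, vanishing on $x=1$ and $x=u$ gives $G-cF=(x-1)(x-u)L$ with $\deg L\le1$. The factor $(x-1)(x-u)$ is monic, so $L$ vanishes on both $y=1$ and $y=u$. Hence $L=0$ and $G=cF$.
\end{proof}

\section{Propagation}\label{sec:propagation}

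The multiples $iP_1$ are now defined for all integers $i$, and it remains to compare them with the given points.

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Uniqueness follows from Proposition~\ref{prop:seed}(iii). For existence, take the seed cubic. We prove that $P_i=iP_1$ for $|i|\le n$ by induction on $|i|$, starting from Proposition~\ref{prop:seed}(ii).

Let $5\le m\le n$, and assume the claim for $|i|<m$. Since
\[
0<1<2<m-2<m-1<n,
\]
the labels $1,2,m-2,m-1$ are distinct modulo $n$. By Lemma~\ref{lem:incidence}, the lines
\[
\overline{P_1P_{m-1}}\qquad\text{and}\qquad\overline{P_2P_{m-2}}
\]
have exactly one common point, and it is $P_{-m}$. By the induction hypothesis and Lemma~\ref{lem:chord}, both lines contain $-mP_1$. Hence $P_{-m}=-mP_1$. Negating all labels gives $P_m=mP_1$ and completes the induction.

The case $m=n$ says that $nP_1=P_n=P_0$. Both sides of $P_i=iP_1$ are therefore periodic modulo $n$, and the equality holds for every integer $i$.
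\end{proof}

\section{Completion of the correspondence}\label{sec:completion}

\begin{proof}[Proof of Theorems~\ref{thm:field} and~\ref{thm:main}]
We show that $\beta$ is bijective on $A$-valued points for every $\Z[1/n]$-algebra $A$.

By Lemma~\ref{lem:points}, a point of $\cR_n(A)$ is the class of a realization. Let $E$ be the cubic attached to it by Theorem~\ref{thm:ring}. Then $nP_1=P_0$. The points $P_i=iP_1$ for $0\le i<n$ are pairwise disjoint, so $P_1$ has exact order $n$ in every geometric fiber. By \eqref{eq:moduli}, the triple $(E,P_0,P_1)$ is a point of $X_1(n)^\circ(A)$, and $\beta$ sends it to the given class.

Next suppose that $(E,O,P)$ and $(E',O',P')$ have the same image. Equality of two $A$-valued points of a scheme can be checked locally on $\Spec A$. We may therefore assume that both curves are Weierstrass cubics and that the points $iP$ and $iP'$ have coordinate vectors. By Lemma~\ref{lem:points}, the two realizations are in the same rescaling class. After moving $E'$ by an element of $\GL_3(A)$, we have $iP=iP'$ in $\PP^2_A$ for all $i$. Then $O=O'$ and $P=P'$, and $E=E'$ by the uniqueness in Theorem~\ref{thm:ring}.

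Theorem~\ref{thm:main} now follows from Yoneda's lemma. Theorem~\ref{thm:field} is the case $A=k$, combined with Lemma~\ref{lem:points}.
\end{proof}

\section{Complement on the primes dividing \texorpdfstring{$n$}{n}}\label{sec:complement}

Baker observes that at primes dividing $n$ a Drinfeld level structure need not give a realization of $\cT_n$ \cite[Remark~13.1]{Baker}. We inverted $n$ only to obtain \eqref{eq:moduli}, so our proof identifies the moduli problem that $\cR_{\cT_n}$ represents over $\Z$.

\begin{corollary}
For $n\ge7$ and every commutative ring $A$, the map $\beta$ is a bijection from the isomorphism classes of level-$n$ triples over $A$ to $\cR_{\cT_n}(A)$.
\end{corollary}

\begin{proof}
The map was defined for every $A$ in Subsection~\ref{subsec:beta}. The argument of Section~\ref{sec:completion} shows that it is surjective, and that two triples with the same image are isomorphic locally on $\Spec A$. An automorphism of a triple preserves $|3(O)|$, so it is locally induced by a projective transformation. This transformation fixes the projective frame $\pm P,\pm2P$, and hence is the identity. The local isomorphisms are therefore unique, and they glue.
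\end{proof}

Cuspidal fibers are allowed in this statement. By (F3), they occur exactly when $n$ is prime, and then only in characteristic $n$.

\end{document}
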